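\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\un}{\underline}
\newcommand{\ud}{\underline{d}}
\newcommand{\ue}{\underline{e}}
\newcommand{\um}{\underline{m}}
\newcommand{\ut}{\underline{t}}
\newcommand{\uk}{\underline{k}_G}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rmax}{r^{\max}}
\newcommand{\rmin}{r^{\min}}
\newcommand{\ralg}{r^{\mathrm{alg}}}
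\newcommand{\ralgg}{r^{\mathrm{ALG}}}

\title{Brill--Noether existence for the algebraic rank via small cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an existence theorem for divisor classes of large algebraic rank. Given a nodal curve and a regular smoothing of it, we construct a line bundle all of whose twists have rank at least $r$, without base change or blowing up nodes. Its degree exceeds the Brill--Noether bound by a term controlled by a cut of the dual graph into $r+1$ parts. As a consequence, Baker's Brill--Noether existence conjecture holds asymptotically, with the optimal constant and already for the algebraic rank, on semistable graphs of bounded valence and weight that exclude a minor. For bounded treewidth the result reaches ranks of order $\sqrt g$, and we also bound the Baker--Norine rank linearly in terms of the algebraic rank.
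\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Kempf and Kleiman--Laksov, a smooth curve of genus $g$ carries a line bundle of degree $d$ and rank at least $r$ whenever
\[\rho(g,r,d):=g-(r+1)(g-d+r)\geq 0.\]
Baker conjectured that every finite graph $G$ of genus $g$ then carries a divisor class $\delta$ of degree $d$ with Baker--Norine rank $r_G(\delta)\geq r$ \cite[Conjecture 3.9]{B}. It is natural to approach this through a regular smoothing $\cX$ of a nodal curve $X$ with dual graph $G$. However, the special line bundles on the generic fiber may be defined only after a ramified base change, and such a base change subdivides $G$. Thus one obtains the conjecture only after subdivision \cite{B,CM}. The algebro-geometric argument for $G$ itself in \cite{C2} has a gap, see \cite{BJ}.

The conjecture is open. It is known in genus at most $5$ \cite{AR} and for particular families such as complete graphs and cactus graphs. Manjunath proved approximate versions for dense graphs \cite{M1} and, up to a constant factor and in degree close to $g-1$, for several families of expanders \cite{M2}. We refer to \cite{M2} for an overview.

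These results concern the combinatorial rank. In this paper we ask for special line bundles on the nodal curve $X$ itself. A single multidegree says little, since a sufficiently unbalanced twist of a line bundle has many sections. The appropriate invariants are Caporaso's algebraic rank $\ralg$ \cite{C1} and the uniform algebraic rank $\ralgg$ of Barbosa, Christ and Melo \cite{BCM}, both of which minimize over all multidegrees in a class. By \cite{CLM,BCM},
\begin{equation}\label{eq:chain}
\ralg(G,\delta)\leq\ralgg(G,\delta)\leq r_G(\delta).
\end{equation}
In \cite{BCM} this is used to prove Clifford's theorem for $\ralgg$. Existence statements pass through \eqref{eq:chain} in the other direction, so Brill--Noether existence for $\ralg$ would imply Baker's conjecture. The difficulty is that one has to produce sections in each of infinitely many multidegrees.

Our main result does so with the twists of a single line bundle.

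\begin{ThmA}
Let $G$ be a graph of genus $g$, let $r\geq1$, and let $V(G)=A_0\sqcup\dots\sqcup A_r$ be a partition into non-empty sets. Denote by $g_i$ the arithmetic genus of the subcurve corresponding to $A_i$, by $\beta_i$ the number of edges leaving $A_i$, and by $\beta$ the number of edges joining different parts. If
\[d\ \geq\ g-\min_i\,(g_i-2\beta_i)+3\beta,\]
then there is a class $\delta\in\Pic^d(G)$ with the following property. For every curve $X$ with dual graph $G$ and every regular smoothing $\cX$ of $X$, there is a line bundle $L$ on $X$ with multidegree in $\delta$ such that
\[h^0\Big(X,\ L\otimes\cO_{\cX}\big(\textstyle\sum_v n_vX_v\big)|_X\Big)\geq r+1\qquad\text{for all }(n_v)\in\ZZ^{V(G)}.\]
In particular, $\ralg(G,\delta)\geq r$.
\end{ThmA}

Here $X_v$ is the component of $X$ corresponding to $v$. If the parts have about the same genus and $\beta$ is small, then the bound is close to $g-g/(r+1)$, while $\rho\geq0$ reads $d\geq g+r-g/(r+1)$. Separator theorems provide such partitions for large classes of graphs. Call $G$ \emph{$\Delta$-bounded} if $2\leq 2\omega(v)+\val(v)\leq\Delta$ for every vertex $v$, where $\omega$ is the weight function. For instance, every subdivision of a weightless trivalent graph is $3$-bounded.

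\begin{ThmB}
Let $G$ be a $\Delta$-bounded graph of genus $g\geq2$, and let $r\geq1$. The conclusion of Theorem A holds in degree $d$ in each of the following cases.
\begin{enumerate}
\item $G$ has no $K_h$-minor, and $\rho(g,r,d)\geq C\,(r+1)^{3/2}g^{1/2}$.
\item $G$ has treewidth at most $t$, and $\rho(g,r,d)\geq C\,(r+1)^2\log\big(2+g/(r+1)^2\big)$.
\end{enumerate}
The constant $C$ depends only on $\Delta$ and on $h$, respectively $t$.
\end{ThmB}

Thus there is a class of algebraic rank at least $r$ and degree
\[g-(1-o(1))\,\frac{g}{r+1}\]
for $r=o(g^{1/3})$ in the first case, which includes planar graphs, and for $r=o(g^{1/2})$ in the second. In the second case one also gets algebraic rank of order $\sqrt g$ in degree $g-1$. The estimates do not depend on how the edges are subdivided. The leading term is optimal, because the chains of loops of \cite{CDPR} satisfy both hypotheses on $G$ and have no classes with $\rho<0$. To our knowledge, no asymptotically sharp existence result has been published for these classes of graphs, even for $r_G$ and $r=1$.

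The inequality $\ralg\leq r_G$ can be strict \cite{CLM}. Our last result is a converse to it for graphs of bounded treewidth.

\begin{ThmC}
Let $G$ be a weightless and loopless graph with valences at most $\Delta$ and treewidth at most $t$. Then every divisor class $\delta$ satisfies
\[r_G(\delta)+1\ \leq\ \big(\Delta(t+1)+1\big)\big(\ralg(G,\delta)+1\big).\]
\end{ThmC}

These results fall short of Baker's conjecture in two ways. They do not reach $\rho=0$, and Theorem A gives nothing for graphs without small cuts, such as expanders. We also do not claim that the sections of $L$ extend to the generic fiber.

The proof of Theorem A has two steps. In Section~\ref{sec:sections} we consider classes that have, for each $i$, a representative that is effective on $A_i$ and has large degree on all subcurves outside of $A_i$. Comparing an arbitrary twist with these $r+1$ representatives simultaneously yields one section for each part. In Section~\ref{sec:existence} we construct such classes in low degree using Brouwer's fixed point theorem. A monotonicity property allows us to round the real solution to an integral one, which takes the place of the base change. Theorems B and C are proved in Section~\ref{sec:separators}.

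\section{Notation and preliminaries}

\subsection{Graphs and divisors}
We use the conventions of \cite{BCM}. A graph $G=(V,E,\omega)$ is finite, connected and vertex-weighted, and may have loops and multiple edges. Its canonical divisor is given by $\uk(v)=2\omega(v)-2+\val(v)$.

For $S\subset V$ we write $S^c=V\setminus S$ and $\ud(S)=\sum_{v\in S}\ud(v)$. We denote by $G[S]$ the induced subgraph, and by $S\cdot S^c$ the number of edges leaving $S$. Set
\begin{equation}\label{eq:gamma}
\gamma(S):=|E(G[S])|-|S|+\sum_{v\in S}\omega(v)=\frac{\uk(S)-S\cdot S^c}{2}.
\end{equation}
Then $\gamma(V)=g-1$. If $S$ is a disjoint union of sets $S_i$, then $\gamma(S)-\sum_i\gamma(S_i)$ is the number of edges joining different $S_i$.

For a function $f\colon V\to\RR$ put
\[\ut_f(v):=\sum_{vw\in E}\big(f(w)-f(v)\big),\]
the sum being over the edges at $v$. The principal divisors are the $\ut_f$ with $f$ integer-valued, and $\ut_f=0$ if and only if $f$ is constant. By the maximum principle, for non-empty $A\subset V$ the map $f\mapsto\ut_f|_{A^c}$ is a linear isomorphism from the real functions vanishing on $A$ to $\RR^{A^c}$.

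\subsection{Curves and twists}
Curves are connected, projective and nodal, over an algebraically closed field. Let $X$ have dual graph $G$. For $S\subset V$ let $X_S=\bigcup_{v\in S}X_v$, and let $\partial_S$ be the reduced divisor $X_S\cap X_{S^c}$, which consists of smooth points of $X_S$. The arithmetic genus of $X_S$ is $1-\chi(\cO_{X_S})=\gamma(S)+1$; the subcurve $X_S$ need not be connected.

Let $M$ be a line bundle on $X$ of multidegree $\um$. The sections of $M|_{X_S}(-\partial_S)$ extend by zero to $X$, and we call them the sections of $M$ \emph{supported on $S$}. Non-zero sections supported on pairwise disjoint sets of vertices are linearly independent. By Riemann--Roch,
\begin{equation}\label{eq:RR}
h^0\big(X_S,M|_{X_S}(-\partial_S)\big)\ \geq\ \um(S)-S\cdot S^c-\gamma(S).
\end{equation}

A \emph{regular smoothing} of $X$ is a flat projective family $\cX$ over a discrete valuation ring with regular total space, smooth generic fiber and special fiber $X$. Every nodal curve has one. For $f\colon V\to\ZZ$ the line bundle
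\[T_f:=\cO_{\cX}\Big(\sum_v f(v)X_v\Big)\Big|_X\]
has multidegree $\ut_f$, and it is trivial if $f$ is constant. The \emph{twists} of $L$ are the line bundles $L\otimes T_f$. If $f$ vanishes on $S$, then
\begin{equation}\label{eq:twist}
T_f|_{X_S}\cong\cO_{X_S}\Big(\sum_{p\in\partial_S}f(w_p)\,p\Big),
\end{equation}
where $w_p\in S^c$ is the vertex whose component contains $p$.

\subsection{The algebraic rank}
Let $\rmax(X,\ud)$ be the maximum of $h^0(X,L)-1$ over the line bundles $L$ of multidegree $\ud$, and let $\rmin(X,\delta)=\min_{\ud\in\delta}\rmax(X,\ud)$. Then
\[\ralg(G,\delta)=\max_X\ \rmin(X,\delta),\qquad \ralgg(G,\delta)=\min_{\ud\in\delta}\ \max_X\ \rmax(X,\ud),\]
where $X$ runs over the curves with dual graph $G$. The inequalities \eqref{eq:chain} are part of \cite[Theorem A]{BCM}.

If $L$ has multidegree in $\delta$, then every element of $\delta$ is the multidegree of a twist of $L$. Hence if all twists of $L$ have at least $r+1$ independent sections, then $\ralg(G,\delta)\geq\rmin(X,\delta)\geq r$.

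\section{Sections of twists}\label{sec:sections}

In this section and the next, we fix a partition $V=A_0\sqcup\dots\sqcup A_r$ as in Theorem A. We call an edge a \emph{cut edge} if it joins different parts. Choose one endpoint of each cut edge, and let $\ue$ be the sum of the chosen vertices. This is an effective divisor of degree $\beta$.

\begin{defn}\label{def:adapted}
A class $\delta$ is \emph{adapted} to the partition if it contains divisors $\ud_0,\dots,\ud_r$ such that, for each $i$:
\begin{enumerate}
\item $\ud_i(v)$ is at least twice the number of cut edges at $v$, for every $v\in A_i$;
\item $\ud_i(S)\geq\gamma(S)+1+\ue(S)$ for every non-empty $S\subset A_i^c$.
\end{enumerate}
\end{defn}

The genus of $A_i$ does not enter the conditions on $\ud_i$. This is what will allow adapted classes to have degree well below $g$.

\begin{thm}\label{thm:sections}
Let $\delta$ be an adapted class, $X$ a curve with dual graph $G$, and $\cX$ a regular smoothing of $X$. Then there is a line bundle $L$ on $X$ with multidegree in $\delta$ such that $h^0(X,M)\geq r+1$ for every twist $M$ of $L$.
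\end{thm}

\begin{proof}
Fix $\ud\in\delta$ and write $\ud_i=\ud+\ut_{f_i}$ with $f_i$ integer-valued. By condition (1), there is an effective divisor $P_i$ on $X_{A_i}$, supported on smooth points of $X$, such that $2\partial_{A_i}+P_i$ has multidegree $\ud_i|_{A_i}$. Gluing arbitrarily over the nodes corresponding to cut edges, we obtain a line bundle $L$ on $X$ with
\begin{equation}\label{eq:L}
(L\otimes T_{f_i})|_{X_{A_i}}\cong\cO_{X_{A_i}}(2\partial_{A_i}+P_i)\qquad\text{for all }i.
\end{equation}
Its multidegree is $\ud$.

Let $M$ be a twist of $L$, of multidegree $\um$. For each $i$ we can write
\[M\cong L\otimes T_{f_i}\otimes T_{-\psi_i}\]
with $\psi_i\colon V\to\ZZ$, normalized by adding a constant so that $\max_{A_i}\psi_i=0$. Thus
\begin{equation}\label{eq:m}
\um(v)=\ud_i(v)+\sum_{vw\in E}\big(\psi_i(v)-\psi_i(w)\big)\qquad\text{for all $v$ and all $i$.}
\end{equation}
Set
\[u:=\max\{0,\psi_0,\dots,\psi_r\},\qquad \Sigma:=\{v\in V: u(v)>0\}.\]
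We divide the parts $A_j$ into three types:
\begin{itemize}
\item[(a)] $A_j$ meets $\Sigma$;
\item[(b)] $A_j$ does not meet $\Sigma$, but is adjacent to a vertex $v$ with $u(v)\geq2$;
\item[(c)] $A_j$ does not meet $\Sigma$, and $u\leq1$ on all vertices adjacent to $A_j$.
\end{itemize}
Let $n_a,n_b,n_c$ be the numbers of parts of each type. We will find $n_a+n_b$ independent sections of $M$ supported on $\Sigma$, and a non-zero section supported on each part of type (c). These supports are pairwise disjoint and $n_a+n_b+n_c=r+1$, so the theorem will follow.

\smallskip
\emph{Sections supported on $\Sigma$.} If $\Sigma$ is empty then $n_a=n_b=0$. Otherwise, let $S$ be the vertex set of a connected component of $G[\Sigma]$. Let $S_i$ consist of those $v\in S$ for which $i$ is the smallest index with $\psi_i(v)=u(v)$. Then $S$ is the disjoint union of the $S_i$. Moreover $S_i\subset A_i^c$, because $\psi_i\leq0$ on $A_i$.

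We compute $\um(S)$ by applying \eqref{eq:m} with the index $i$ at the vertices of $S_i$. The edges contribute as follows.
\begin{itemize}
\item An edge with both ends in the same $S_i$ contributes $0$.
\item An edge from $v\in S_i$ to $w\in S_j$ with $i<j$ contributes
\[\psi_i(v)-\psi_i(w)+\psi_j(w)-\psi_j(v)=\big(u(w)-\psi_i(w)\big)+\big(u(v)-\psi_j(v)\big).\]
This is at least $1$, since $\psi_i(w)<u(w)$ by the minimality of $j$.
\item An edge from $v\in S_i$ to $w\notin S$ contributes $\psi_i(v)-\psi_i(w)\geq u(v)$, since $w\notin\Sigma$.
\end{itemize}
The number of edges of the second kind is $\gamma(S)-\sum_i\gamma(S_i)$. Therefore
\[\um(S)-S\cdot S^c-\gamma(S)\ \geq\ \sum_i\big(\ud_i(S_i)-\gamma(S_i)\big)+\sum_{\substack{vw\in E\\ v\in S,\ w\notin S}}\big(u(v)-1\big).\]
By condition (2), the first sum on the right is at least $1+\ue(S)$. Suppose $S$ meets exactly $n(S)$ parts. Being connected, $G[S]$ contains at least $n(S)-1$ cut edges, and so $1+\ue(S)\geq n(S)$.

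Now add these inequalities over the components $S$. We have $\sum_S n(S)\geq n_a$. All terms $u(v)-1$ are non-negative, and each part of type (b) receives an edge from $\Sigma$ whose term is at least $1$. These edges are distinct, as their endpoints outside $\Sigma$ lie in distinct parts. Hence
\[\um(\Sigma)-\Sigma\cdot\Sigma^c-\gamma(\Sigma)\geq n_a+n_b,\]
and \eqref{eq:RR} gives the required sections.

\smallskip
\emph{Sections supported on parts of type \textup{(c)}.} Let $A_j$ be of type (c), and let $U\subset A_j$ be the non-empty set of vertices of $A_j$ at which $\psi_j$ vanishes. By \eqref{eq:L} and \eqref{eq:twist},
\[M|_{X_U}(-\partial_U)\cong\cO_{X_U}\Big(P_j|_{X_U}+\sum_{p\in\partial_U}c_p\,p\Big),\qquad
c_p=\begin{cases}-\psi_j(w_p)-1&\text{if }w_p\in A_j,\\ -\psi_j(w_p)+1&\text{if }w_p\notin A_j.\end{cases}\]
In the first case $\psi_j(w_p)\leq-1$, by the normalization of $\psi_j$. In the second case $\psi_j(w_p)\leq u(w_p)\leq1$. So $M|_{X_U}(-\partial_U)$ is the line bundle of an effective Cartier divisor, and it has a non-zero section.
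\end{proof}

\begin{rmk}
Taking the pointwise extremum of several shifted functions and recording where each one attains it is familiar from the tropical independence method of Jensen and Payne \cite{JP}. There the linear series is given. Here the extremum is used to select a subcurve on which Riemann--Roch produces sections.
\end{rmk}

\section{Existence of adapted classes}\label{sec:existence}

\subsection{Balancing away from a set of vertices}
The following lemma is a version, relative to a set of vertices, of the existence and uniqueness of quasistable multidegrees \cite{E} and break divisors \cite{ABKS}. The use of a quadratic form goes back to Oda and Seshadri \cite{OS}. We include a proof because we need properties (2) and (3).

\begin{lma}\label{lma:balance}
Let $A\subsetneq V$ be non-empty.
\begin{enumerate}
\item For every divisor $\ud$ there is a unique $f=f_{A,\ud}\colon V\to\ZZ$ that vanishes on $A$ and satisfies
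\begin{equation}\label{eq:balance}
\gamma(S)+1\ \leq\ (\ud+\ut_f)(S)\ \leq\ \gamma(S)+S\cdot S^c
\end{equation}
for all non-empty $S\subset A^c$.
\item If $\ud\leq\ud'$, then $f_{A,\ud}\leq f_{A,\ud'}$.
\item Let $\bar f_{A,\ud}$ be the real function that vanishes on $A$ and satisfies $\ud+\ut_{\bar f_{A,\ud}}=0$ on $A^c$. Then $f_{A,\ud}-\bar f_{A,\ud}$ is bounded independently of $\ud$.
\end{enumerate}
\end{lma}

\begin{proof}
On integer-valued functions vanishing on $A$, consider
\[Q(f)=\frac12\sum_{vw\in E}\big(f(v)-f(w)\big)^2-\sum_{v\in V}\Big(\ud(v)-\frac{\uk(v)}2\Big)f(v),\]
where each edge is counted once. The quadratic part is positive definite since $G$ is connected. So $Q$ has a non-empty finite set of minimizers. Choose one, $f$, for which $\sum_vf(v)$ is smallest. For non-empty $S\subset A^c$, expanding and using \eqref{eq:gamma} gives
\begin{align*}
Q(f-\mathbf 1_S)-Q(f)&=(\ud+\ut_f)(S)-\gamma(S),\\
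Q(f+\mathbf 1_S)-Q(f)&=\gamma(S)+S\cdot S^c-(\ud+\ut_f)(S).
\end{align*}
By the choice of $f$, the first integer is positive and the second is non-negative. This proves \eqref{eq:balance}.

Next let $\ud\leq\ud'$, and let $f,f'$ vanish on $A$ and satisfy \eqref{eq:balance} for $\ud,\ud'$ respectively. Suppose that $f-f'$ has a positive maximum, and let $S\subset A^c$ be the set where it is attained. Then $\ut_{f-f'}(S)\leq-S\cdot S^c$, so that
\[(\ud+\ut_f)(S)\leq(\ud'+\ut_{f'})(S)-S\cdot S^c\leq\gamma(S).\]
This contradicts \eqref{eq:balance}. We obtain (2), and also uniqueness by taking $\ud=\ud'$.

Finally, \eqref{eq:balance} for singletons shows that $\ut_{f-\bar f}=\ud+\ut_f$ is bounded on $A^c$ independently of $\ud$. Since $f-\bar f$ vanishes on $A$, it is a fixed linear function of these values. This gives (3).
\end{proof}

\subsection{A fixed point argument}
Applying Lemma~\ref{lma:balance} to each $A_i$ gives $r+1$ representatives of any class. Once we add $\ue$, they satisfy condition (2) of Definition~\ref{def:adapted}. It remains to choose the class so that condition (1) holds for all $i$ at once.

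\begin{thm}\label{thm:adapted}
Let $d_0=g-\min_i(g_i-2\beta_i)$. There is an adapted class of every degree $d\geq d_0+3\beta$.
\end{thm}

\begin{proof}
Let $H$ be the set of the $2\beta$ oriented cut edges. For $h\in H$ let $z_h$ be its source and $y_h$ its target, and let $H_i=\{h: z_h\in A_i\}$. We have $|H_i|=\beta_i\geq1$, because $G$ is connected and $r\geq1$. For $x\in\RR^H$ put
\[|x|=\sum_hx_h,\qquad \ud_x=\sum_hx_h\,z_h.\]

\emph{Step 1: a monotone map.} For $x\in\ZZ^H$ write $f_i^x=f_{A_i,\ud_x}$, and define $\Phi\colon\ZZ^H\to\ZZ^H$ by
\[\Phi(x)_h=x_h+f_i^x(y_h)\qquad\text{for }h\in H_i.\]
By Lemma~\ref{lma:balance}(2), $\Phi$ is order-preserving. Since $f_i^x$ vanishes on $A_i$,
\begin{equation}\label{eq:onA}
(\ud_x+\ut_{f_i^x})(v)=\sum_{h:\,z_h=v}\Phi(x)_h\qquad\text{for }v\in A_i.
\end{equation}
Now $\gamma(A_i^c)+\beta_i=\gamma(V)-\gamma(A_i)=g-g_i$. So the upper bound in \eqref{eq:balance} for $S=A_i^c$ gives
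\begin{equation}\label{eq:total}
\sum_{h\in H_i}\Phi(x)_h\ \geq\ |x|-g+g_i.
\end{equation}
Define a linear map $\Lambda\colon\RR^H\to\RR^H$ by the same formula as $\Phi$, with $\bar f_i^x:=\bar f_{A_i,\ud_x}$ in place of $f^x_i$. By Lemma~\ref{lma:balance}(3), $\Phi-\Lambda$ is bounded on $\ZZ^H$.

Extend $\Phi$ to a continuous map $\RR^H\to\RR^H$ by multilinear interpolation on unit cubes. Thus $\Phi(x)$ is a weighted average of the values of $\Phi$ at the integer points $x'$ with $\lfloor x\rfloor\leq x'\leq\lceil x\rceil$, and the same weighted average of these points equals $x$. It follows that $\Phi-\Lambda$ remains bounded, that \eqref{eq:total} holds for all real $x$, and that
\begin{equation}\label{eq:round}
\Phi(x)\leq\Phi(\lceil x\rceil).
\end{equation}

\emph{Step 2: the linear part.} Consider the subspaces
\[W_0=\{x\in\RR^H:|x|=0\},\qquad W=\Big\{x\in\RR^H:\sum_{h\in H_i}x_h=0\text{ for all }i\Big\},\]
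of dimensions $2\beta-1$ and $2\beta-r-1$. We claim that $\Lambda(W_0)=W$.

The real divisor $\ud_x+\ut_{\bar f_i^x}$ has degree $|x|$ and vanishes outside $A_i$. On $A_i$ it is given by \eqref{eq:onA} with $\Lambda$ in place of $\Phi$. Hence $\sum_{h\in H_i}\Lambda(x)_h=|x|$, and $\Lambda(W_0)\subset W$.

Suppose $\Lambda(x)=0$. Then $\ud_x+\ut_{\bar f_i^x}=0$ on all of $V$ for every $i$, so the functions $\bar f_i^x$ differ by constants. Consequently $\bar f_0^x$ takes a constant value $c_i$ on each $A_i$, with $c_0=0$, and $\bar f_i^x=\bar f_0^x-c_i$. If $h$ goes from $A_i$ to $A_j$, then $x_h=-\bar f_i^x(y_h)=c_i-c_j$. Thus $\dim\ker\Lambda\leq r$, and the claim follows by comparing dimensions.

\emph{Step 3: a real solution.} Choose a linear map $\sigma\colon W\to W_0$ with $\Lambda\sigma=\mathrm{id}$, and a point $x^0\in\RR^H$ with $|x^0|=d_0$. Let $\pi\colon\RR^H\to W$ be the projection that subtracts from each coordinate $x_h$, $h\in H_i$, the average of $x$ over $H_i$. The continuous map
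\[W\to W,\qquad w\mapsto w-\pi\Phi(x^0+\sigma w)\]
has bounded image, because $\Phi-\Lambda$ is bounded and $\pi\Lambda\sigma=\mathrm{id}$. By Brouwer's theorem it has a fixed point $w$.

The point $x=x^0+\sigma w$ satisfies $|x|=d_0$ and $\pi\Phi(x)=0$. Hence $\Phi(x)$ is constant on each $H_i$. By \eqref{eq:total}, its value there is at least
\[\frac{d_0-g+g_i}{\beta_i}\geq2.\]

\emph{Step 4: rounding.} Let $x'=\lceil x\rceil$. Then $|x'|\leq d_0+2\beta$, and all coordinates of $\Phi(x')$ are at least $2$ by \eqref{eq:round}. Since $d\geq |x'|+\beta$, we can choose a divisor $\ue'\geq\ue$ of degree $d-|x'|$. The divisors
\[\ud_i:=\ud_{x'}+\ut_{f_i^{x'}}+\ue',\qquad i=0,\dots,r,\]
are linearly equivalent and have degree $d$. They satisfy condition (1) of Definition~\ref{def:adapted} by \eqref{eq:onA}, and condition (2) by the lower bound in \eqref{eq:balance}.
\end{proof}

\begin{proof}[Proof of Theorem A]
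Theorem~\ref{thm:adapted} provides an adapted class of degree $d$, chosen without reference to a curve. Theorem~\ref{thm:sections} applies to it for every $X$ and $\cX$.
\end{proof}

\section{Graphs with small separators}\label{sec:separators}

\subsection{Balanced partitions}
We use the following separator theorems.

\begin{fact}\label{fact:sep}
Let $G'$ be a graph, not necessarily connected, with $N$ vertices, each carrying a non-negative mass. There is a set $Y$ of vertices such that every component of $G'-Y$ has at most half of the total mass, and:
\begin{enumerate}
\item \cite{AST} $|Y|\leq h^{3/2}N^{1/2}$, if $G'$ has no $K_h$-minor;
\item \cite{RS2} $|Y|\leq t+1$, if $G'$ has treewidth at most $t$.
\end{enumerate}
\end{fact}

Let $G$ be as in Theorem B. We define the \emph{mass} of $S\subset V$ to be $\uk(S)$. Every vertex has mass between $0$ and $\Delta$, the vertices of mass $0$ have valence $2$, and the total mass is $2g-2$. Put $n=r+1$, and in the two cases of the theorem set
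\[\text{(1)}\quad\alpha=\tfrac12,\ \ \eta=\sqrt{gn};\qquad\qquad\text{(2)}\quad\alpha=0,\ \ \eta=n\log(2+g/n^2).\]
Implied constants depend only on $\Delta$ and on $h$ or $t$. The next lemma is obtained by the usual recursive dissection.

\begin{lma}\label{lma:partition}
Let $\mu=\max\{n,\Delta\}$, and assume $(2g-2)/n>\mu$. Then $V$ has a partition into $n$ non-empty parts, each of mass at least $(2g-2)/n-\mu$, with $\beta=O(\eta)$.
\end{lma}

\begin{proof}
We first claim that if $S\subset V$ has positive mass, then one can delete $O(\uk(S)^\alpha)$ edges from $G[S]$ so that every remaining component is a single vertex or has mass at most $\uk(S)/2$.

In case (2), apply Fact~\ref{fact:sep} to $G[S]$ and delete the edges at $Y$. In case (1), discard the components of $G[S]$ of mass $0$. Then repeatedly contract an edge joining a vertex of mass $0$ to a vertex of positive mass. This does not increase the valence of the latter. We arrive at a minor $G'$ with valences at most $\Delta$, whose vertices correspond to the at most $\uk(S)$ vertices of positive mass in $S$. Apply Fact~\ref{fact:sep} to $G'$. Delete the edges incident to $Y$ in $G'$, as well as the edges of $G[S]$ at the corresponding vertices of positive mass. These at most $2\Delta|Y|$ edges prove the claim.

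Call a set \emph{large} if its mass exceeds $\mu$. Starting with $V$, split each large set into the components given by the claim, and repeat. We obtain a family of sets, any two of which are nested or disjoint. Its minimal members, which we call blocks, have mass at most $\mu$. A large member has at most half the mass of any member properly containing it.

Order the blocks so that every member of the family is a union of consecutive blocks. For $j=1,\dots,n-1$, cut this list at the first place where the accumulated mass reaches $j(2g-2)/n$. Each of the resulting $n$ parts has mass at least $(2g-2)/n-\mu>0$.

Consider a cut edge, and the smallest member $S$ of the family that contains both of its ends. Then $S$ is large, it meets at least two parts, and the edge was deleted when $S$ was split. For fixed $j\geq0$, the members with mass in $(2^j\mu,2^{j+1}\mu]$ are pairwise disjoint. So there are at most $2g/(2^j\mu)$ of them, and at most $n-1$ of them meet more than one part. Hence
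\[\beta=O\Big(\sum_{j\geq0}\min\Big\{n,\frac{2g}{2^j\mu}\Big\}\,(2^j\mu)^\alpha\Big).\]
Split the sum at $2^j\mu=2g/n$. For $\alpha=\frac12$, both halves are geometric sums of size $O(\sqrt{gn})$. For $\alpha=0$, the sum is $O\big(n+n\log(2g/(n\mu))\big)$, which is $O(\eta)$ since $\mu\geq n$.
\end{proof}

\subsection{Asymptotic Brill--Noether existence}

\begin{proof}[Proof of Theorem B]
If $d\geq g+r$, then every line bundle of degree $d$ has $r+1$ independent sections by Riemann--Roch. So assume $d<g+r$. Then $\rho\geq0$ implies $n\leq g$, and hence $\mu=\max\{n,\Delta\}=O(\eta)$.

In both cases the hypothesis says $\rho\geq Cn\eta$, that is,
\[d\geq g+r-\frac gn+C\eta.\]
In particular $(2g-2)/n\geq g/n>C\eta$, so Lemma~\ref{lma:partition} applies if $C$ is large. For the partition it provides, \eqref{eq:gamma} gives
\[g_i=1+\frac{\uk(A_i)-\beta_i}2\geq\frac gn-\frac{\mu+\beta_i}2.\]
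As $\beta_i\leq\beta$, we obtain
\[g-\min_i(g_i-2\beta_i)+3\beta\ \leq\ g-\frac gn+\frac{\mu+11\beta}2\ =\ g-\frac gn+O(\eta).\]
For $C$ large this is at most $d$, and we conclude by Theorem A.
\end{proof}

\begin{rmk}
For $d=g-1$ we have $\rho=g-(r+1)^2$. Since $x\log(2+1/x)\to0$ as $x\to0$, the hypothesis of case (2) holds whenever $r+1\leq c\sqrt g$, for some $c=c(\Delta,t)>0$. This gives the statement on the half-canonical degree made in the introduction.
\end{rmk}

\subsection{Comparison with the Baker--Norine rank}
Recall from \cite{BN} that on a weightless and loopless graph, $r_G(\ud)+1$ is the least degree of an effective divisor $\un c$ such that $\ud-\un c$ is not equivalent to an effective divisor. We combine this with the packing and covering argument for tree decompositions of Robertson and Seymour \cite{RS5}.

\begin{proof}[Proof of Theorem C]
Let $X$ be any curve with dual graph $G$, let $\ud\in\delta$, and put $m=\rmax(X,\ud)+1$. It suffices to show that $r_G(\delta)+1\leq(\Delta(t+1)+1)m$.

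Call a non-empty set $S\subset V$ \emph{firable} if $G[S]$ is connected and, for each $v\in S$, the value $\ud(v)$ is at least the number of edges from $v$ to $S^c$. Given pairwise disjoint firable sets, we can glue a line bundle $L$ of multidegree $\ud$ such that $L|_{X_S}(-\partial_S)$ is effective for each of them. Each then supports a non-zero section of $L$. So there are at most $m$ pairwise disjoint firable sets.

Fix a tree decomposition of $G$ with bags of size at most $t+1$. The bags meeting a given firable set form a subtree, and disjoint subtrees come from disjoint sets. For a family of subtrees of a tree, the least number of nodes meeting all of them equals the largest number of pairwise disjoint members. Hence there is a set $Y$ of at most $m(t+1)$ vertices that meets every firable set.

Define $\un c(v)=\max\{\ud(v)+1,0\}$ for $v\in Y$, and $\un c(v)=0$ otherwise. Then $\ud-\un c$ is negative on $Y$. Suppose that $\ud-\un c+\ut_f$ is effective for some $f\colon V\to\ZZ$, and let $S$ be a connected component of the set where $f$ is maximal. For $v\in S$, the value $(\ud-\un c)(v)$ is at least $-\ut_f(v)$, which is at least the number of edges from $v$ to $S^c$. So $S$ is firable and disjoint from $Y$, a contradiction. Therefore
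\[r_G(\delta)+1\ \leq\ \un c(V)\ \leq\ \Delta|Y|+\sum_{v\in V}\max\{\ud(v)+1-\val(v),0\}.\]
The last sum is at most $m$, by \eqref{eq:RR} applied to single vertices. The claim follows.
\end{proof}

\end{document}
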